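# On the Height of the Tower Needed to Decide Star-Free Expressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding whether a star-free expression of size $n$ denotes the empty language takes time that grows like a tower of exponentials. Since the 1970s, the height of this tower over a fixed alphabet has been known to lie between $\Omega(n/(\log^* n)^2)$ and $O(n)$. We show that neither bound is tight. The height is $\Theta(n/\Lambda(n))$, where
$$\Lambda(n)=(2\log^* n)\,(2\log^*\log^* n)\,(2\log^*\log^*\log^* n)\cdots.$$
The same height governs the size of the minimal automaton of an expression and the length of its shortest string. One step of the lower bound, which merges two tests into one, adapts the technique of *parallel play*, which was introduced to save quantifiers in first-order logic. The upper bound shows that the cost of labeling the parallel sub-games cannot be avoided.

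## 1 Introduction

In 1974, Stockmeyer [11] proved that no algorithm running in elementary time can decide whether a *star-free expression* denotes the empty language. The result had been announced in [12]. These expressions are built from letters by union, concatenation and complement. Their emptiness problem, or equivalently their equivalence problem, has become the standard example of a non-elementary problem [9].

Write $\mathrm{Tow}(h)$ for a tower of $h$ twos. The obvious algorithm builds an automaton bottom-up and pays one exponential for each concatenation, so it takes time $\mathrm{Tow}(O(n))$. Stockmeyer's lower bound was $\mathrm{Tow}(\Omega(\log n))$, which left the true height open. Fürer [6] improved the lower bound in 1978. To our knowledge, the best bounds over a fixed alphabet have since been
$$\Omega\!\left(\frac{n}{(\log^* n)^2}\right)\ \le\ \text{height}\ \le\ O(n).\tag{1}$$
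Star-free expressions define the same languages as first-order sentences on strings [8], and for those sentences the height is linear [3]. One might therefore expect the right side of (1) to be the truth. We show that it is not.

**The Height of the Tower.** Define $F$ on the positive integers, and $\Lambda$ on the integers $n\ge2$, by
$$F(1)=1,\qquad F(h)=2h\cdot F(\log^* h)\quad(h\ge2),\qquad \Lambda(n)=F(\log^* n).$$
Thus $\Lambda(n)$ is the product displayed in the abstract, taken over the iterates of $\log^*$ that are at least $2$. It satisfies $\Lambda(n)=(\log^* n)^{1+o(1)}$. Fix an alphabet $\Sigma$ with at least two letters. We prove the following two theorems.

**Theorem A.** *The largest number of states in the minimal deterministic automaton of a star-free expression over $\Sigma$ of size at most $n$ is $\mathrm{Tow}(\Theta(n/\Lambda(n)))$. So is the largest length of a shortest string of a nonempty expression of size at most $n$.*

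**Theorem B.** *There are constants $c,C>0$ such that emptiness and equivalence of star-free expressions over $\Sigma$ are decidable in deterministic time $\mathrm{Tow}(Cn/\Lambda(n))$, but not in nondeterministic space $O(\mathrm{Tow}(cn/\Lambda(n)))$.*

The lower bounds are Theorem 9 in Section 4, and the upper bounds are Theorem 15 in Section 5.

**Parallel Play.** Carmosino, Fagin, Immerman, Kolaitis, Lenchner and Sengupta [2] save quantifiers by splitting a separation problem into sub-games. They give each sub-game a cheap label, namely a permutation of a few pebbles, and then play all the sub-games at once along a common pattern of moves. Their lemma does not charge for the quantifier-free part of a sentence, so it does not apply to expression size as it stands. We prove an analog that does.

Our sub-games come from strings that encode sets nested $h$ levels deep. The task in sub-game $j$ is to step from a set of level $j$ to one of its members. Using $h$ different expressions for these tasks would cost $\Omega(\log h)$ symbols per level on average. Instead, we label the levels and win all $h$ sub-games with one expression, which reads the label only once. The labels are themselves nested sets, of depth about $\log^* h$. This gives the recurrence for $F$.

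The upper bound is a converse. All subexpressions too small to read such labels contribute, between them, only $O(\log h)$ levels to a tower of height $h$. Every other level costs two large subexpressions.

**Earlier Work.** Comparing nested encodings by recursion is a standard method [3, 5, 11]. The log-star in Fürer's bound suggests that he too names the levels of one hierarchy by a shorter one, and we claim no priority for that idea. We quote his bound as it is usually reported, and have not compared his construction with ours. As in the method of Compton and Henson [3], our reduction needs large encodings to exist but does not have to force them.

The closest precedent we know for the upper bound is the theorem of Della Monica, Montanari, Puppis and Sala [4] that the interval logic of prefixes and suffixes is elementary under homogeneity. Roughly, this is the case in which one factor of every concatenation is unconstrained. Our argument uses Simon's factorization forests [10].

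**Outline of the Paper.** Section 2 fixes notation. Section 3 proves the Parallel Play Lemma for expressions, and Section 4 derives the lower bounds from it. Section 5 proves the upper bounds, and Section 6 lists open problems. Two routine proofs appear in the appendices.

## 2 Preliminaries

Logarithms have base $2$, and $[N]=\{1,\dots,N\}$. Put $\exp_0(x)=x$, $\exp_{k+1}(x)=2^{\exp_k(x)}$ and $\mathrm{Tow}(h)=\exp_{\lfloor h\rfloor}(1)$. Let $\log^* x$ be the least integer $h\ge0$ with $\mathrm{Tow}(h)\ge x$. Implicit constants may depend on $\Sigma$, and we assume $0,1\in\Sigma$.

**Expressions.** An *expression* is built from the atoms $\emptyset$, $\varepsilon$ and single letters by union, concatenation and complement ($\neg$). Its *size* $|e|$ is the number of nodes in its syntax tree. Intersection and $\Sigma^*=\neg\emptyset$ are abbreviations that cost $O(1)$ nodes. We often identify an expression with its language. Swapping the operands of every concatenation in $e$ gives an expression $e^R$ of the same size, which denotes the reversed language.

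**Quotients.** The *quotient* of a language $L$ by a string $s$ is $s^{-1}L=\{w: sw\in L\}$. The number $\mathrm{sc}(L)$ of distinct quotients is the number of states of the minimal deterministic automaton (DFA) for $L$. The subset construction gives $\mathrm{sc}(L)\le 2^{\mathrm{sc}(L^R)}$. We also need the identity [1]
$$s^{-1}(KL)=(s^{-1}K)L\ \cup\bigcup_{s=rt,\ r\in K}t^{-1}L.\tag{2}$$

**Factorization Forests.** Let $\varphi:\Sigma^*\to M$ be a morphism into a finite monoid. It *recognizes* $L$ if membership of $w$ in $L$ depends only on $\varphi(w)$. In that case $s^{-1}L$ depends only on $\varphi(s)$, so $\mathrm{sc}(L)\le|M|$.

Let $X_0$ consist of the strings of length at most $1$. Let $X_i$ consist of the products $v_1\cdots v_k$ of strings in $X_{i-1}$ for which either $k\in\{1,2\}$, or all $\varphi(v_j)$ equal the same idempotent of $M$.

**Theorem 1 (Factorization Forest Theorem, [10]).** $X_{9|M|}=\Sigma^*$.

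**The Functions $F$ and $\Lambda$.** The next lemma is proved in Appendix A.

**Lemma 2.** *The function $F$ is nondecreasing, $F(h+1)=O(F(h))$, and $F(h)=O(h^2)$.*

Consequently $\Lambda$ is nondecreasing, and $\Lambda(n)=O(\Lambda(h))$ whenever $n\le2^h$. For large $n$ we have
$$2\log^* n\le\Lambda(n)=O\big(\log^* n\,(\log^*\log^* n)^2\big).$$
Note also that $F(h)=2h\Lambda(h)$ for $h\ge2$.

## 3 Parallel Play

In this section and most of the next, we work over an infinite alphabet $\mathbb A=\{a_1,a_2,\dots\}$, with complements taken in $\mathbb A^*$. We return to $\Sigma$ in Lemma 7. We first need a labeling device, which resembles the pebble permutations in [2].

**Definition 3.** An *$N$-selector* is an expression $T$, together with strings $\lambda_1,\dots,\lambda_N$ (the *labels*) and strings $\alpha_J$ for $J\subseteq[N]$ (the *addresses*), such that for all $i$, all $J$ and all $y\in\mathbb A^*$,
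$$\lambda_i\,y\,\alpha_J\in T\iff i\in J.$$

An $N$-selector is also an $N'$-selector for every $N'\le N$. As an example,
$$T_1=a_1\mathbb A^*(a_1\cup a_3)\ \cup\ a_2\mathbb A^*(a_2\cup a_3)$$
is a $2$-selector. Its labels are $a_1,a_2$, and the addresses of $\{1\},\{2\},\{1,2\},\emptyset$ are $a_1,a_2,a_3,a_4$ respectively.

Fix an $h$-selector $T$, and two letters $\triangleright$ and $\blacksquare$ that occur in none of its labels or addresses. For $j\in[h]$, put
$$\mathrm{gate}_j=\alpha_{[h]\setminus\{j\}}\,\triangleright,\qquad \mathrm{wall}_j=\alpha_{\{j\}}\,\blacksquare.$$
A *$j$-board* is a string
$$\lambda_j\,y_1\cdots y_k\,\mathrm{wall}_j\,z,$$
where $z$ is arbitrary and each *piece* $y_i$ is a gate, a wall whose index is not $j$, or a letter other than $\triangleright$ and $\blacksquare$. The *exits* of the board are its prefixes $\lambda_jy_1\cdots y_i$ with $y_i=\mathrm{gate}_j$.

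Sub-game $j$ asks us to separate the exits of $j$-boards from their other prefixes. This involves two tests: the prefix must end at a gate of index $j$, and it must not pass a wall of index $j$. We gave gates the complementary address so that both tests follow the same pattern, in which the selector is required to reject. One copy of $T$ can then run both tests in all the sub-games.

**Lemma 4 (Parallel Play Lemma for Expressions).** *Let*
$$G=(\mathbb A^*\,\triangleright)\ \cap\ \neg\big(T\cdot(\triangleright\ \cup\ \blacksquare\,\mathbb A^*)\big).$$
*For every $j\in[h]$ and every $j$-board, the prefixes of the board that belong to $G$ are exactly its exits.*

*Proof.* Let $p$ be a prefix of the board. If $p$ includes all of the displayed $\mathrm{wall}_j$, then $p\in T\,\blacksquare\,\mathbb A^*$, because $\lambda_jy_1\cdots y_k\alpha_{\{j\}}\in T$. So $p\notin G$, and $p$ is not an exit. The same conclusion holds if $p$ does not end in $\triangleright$.

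In the remaining case $p=\lambda_jy_1\cdots y_i$, where $y_i=\mathrm{gate}_{j'}$ for some $j'$. Every $\blacksquare$ in $p$ ends a wall of some index $j''\ne j$. The part of $p$ before that letter has the form $\lambda_j\,y\,\alpha_{\{j''\}}$, which is not in $T$. Hence $p\notin T\,\blacksquare\,\mathbb A^*$. Finally, $p\in T\,\triangleright$ if and only if $j\in[h]\setminus\{j'\}$. Therefore $p\in G$ if and only if $j'=j$. ∎

It matters that $G$ contains $T$ only once. A second copy would turn every factor $2$ in $\Lambda$ into a $4$, and our bounds would then differ by an unbounded factor.

## 4 Lower Bounds

### 4.1 Building Selectors

**Lemma 5 (Amplification).** *Let $h\ge2$ and let $T$ be an $h$-selector. There is a $\mathrm{Tow}(h)$-selector consisting of $2h-1$ copies of $T$ or $T^R$ and $O(h)$ further nodes. Counting labels and addresses, it uses ten more letters than $T$ does.*

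*Proof.* The new letters are $\triangleright$, $\blacksquare$, and a set $V_0$ of eight others. Given $V_{j-1}$, split it into pairs, and let $V_j$ be the family of subsets of $V_{j-1}$ that contain exactly one element of each pair. All members of $V_j$ have the same cardinality, and $|V_j|=2^{|V_{j-1}|/2}$.

We have $|V_j|\ge4\,\mathrm{Tow}(j+1)$. This holds for $j=0$, and inductively $|V_j|\ge\mathrm{Tow}(j+1)^2\ge4\,\mathrm{Tow}(j+1)$ for $j\ge1$.

For $b\in V_0$, let $\langle b\rangle_0=b$. For $j\in[h]$ and any subset $s=\{s_1,\dots,s_k\}$ of $V_{j-1}$, listed in a fixed order, let
$$\langle s\rangle_j=\lambda_j\ \mathrm{gate}_j\,\langle s_1\rangle_{j-1}\ \cdots\ \mathrm{gate}_j\,\langle s_k\rangle_{j-1}\ \mathrm{wall}_j.$$
The gates and walls inside each $\langle s_i\rangle_{j-1}$ have index below $j$. So every string beginning with $\langle s\rangle_j$ is a $j$-board, and its exits end just before the $k$ displayed members.

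With $G$ as in Lemma 4, define
$$\mathrm{Eq}_0=\bigcup_{b\in V_0}b\,\mathbb A^*\,b,\qquad \mathrm{In}_j=\mathrm{Eq}_{j-1}\cdot G^R,\qquad \mathrm{Eq}_j=\neg\,(G\cdot\neg\,\mathrm{In}_j).$$
We claim that for every string $y$,
$$\langle s\rangle_j\ y\ \langle t\rangle_j^R\in\mathrm{Eq}_j\iff s=t\qquad(s,t\in V_j),\tag{3}$$
$$\langle s\rangle_{j-1}\ y\ \langle t\rangle_j^R\in\mathrm{In}_j\iff s\in t\qquad(s\in V_{j-1},\ t\subseteq V_{j-1}).\tag{4}$$

Statement (3) is clear for $j=0$. Assume it for $j-1$, and apply Lemma 4 to the reversal of the string in (4). The ways of removing a suffix in $G^R$ correspond to the members $t'\in t$, and each leaves a string of the form $\langle s\rangle_{j-1}\,y'\,\langle t'\rangle_{j-1}^R$. This string is in $\mathrm{Eq}_{j-1}$ exactly when $s=t'$, which proves (4).

Likewise, the ways of removing a prefix in $G$ from the string in (3) correspond to the members $s'\in s$, and each leaves a string $\langle s'\rangle_{j-1}\,y'\,\langle t\rangle_j^R$. The original string is in $\mathrm{Eq}_j$ exactly when all these remainders are in $\mathrm{In}_j$. By (4), this means $s\subseteq t$. Since $|s|=|t|$, it means $s=t$. The claim follows.

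As $|V_{h-1}|\ge\mathrm{Tow}(h)$, statement (4) shows that $\mathrm{In}_h$ is a $\mathrm{Tow}(h)$-selector. It contains $h-1$ copies of $G$, $h$ copies of $G^R$, and $O(h)$ other nodes. ∎

The *weight* $\mathrm{wt}(e)$ of an expression over $\mathbb A$ is its size when each occurrence of $a_i$ is counted $i$ times. Let $\nu(1)=0$, and let $\nu(h)=1+\nu(\log^*h)$ for $h\ge2$. Then $F(h)\ge4^{\nu(h)}$.

**Proposition 6.** *For every $h\ge1$ there is a $\mathrm{Tow}(h)$-selector $T_h$ of weight $O(F(h))$. Together with its labels and addresses, it uses only the first $10\nu(h)+4$ letters. The expression $T_h$ can be written down in time polynomial in $h$.*

*Proof.* We have already given $T_1$. For $h\ge2$, let $\ell=\log^*h$. Since $\mathrm{Tow}(\ell)\ge h$, the expression $T_\ell$ is an $h$-selector. Let $T_h$ be the result of applying Lemma 5 to it, using the next ten letters. For an absolute constant $C$,
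$$\mathrm{wt}(T_h)\le2h\big(\mathrm{wt}(T_\ell)+C\nu(h)\big).$$
Dividing by $F(h)=2hF(\ell)$ gives
$$\frac{\mathrm{wt}(T_h)}{F(h)}\le\frac{\mathrm{wt}(T_\ell)}{F(\ell)}+\frac{C\nu(h)}{4^{\nu(h)-1}}.$$
Since $\sum_\nu \nu/4^{\nu-1}$ converges, the ratio is bounded. Writing $T_h$ does not require writing its labels or addresses, so it takes polynomial time. ∎

To return to $\Sigma$, we use the injective morphism given by $\kappa(a_i)=1\,0^i\,1$. The next lemma is proved in Appendix B.

**Lemma 7.** *From an expression $e$ over $\mathbb A$ one can compute, in time polynomial in $\mathrm{wt}(e)$, an expression over $\Sigma$ for $\kappa(e)$ whose size is at least $|e|$ and at most $O(\mathrm{wt}(e))$.*

### 4.2 Encoding Computations

A selector may behave arbitrarily on strings that do not begin with a label and end with an address. The reduction below is sound whatever it does on those strings.

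**Proposition 8.** *Let $\mathcal M$ be a deterministic one-tape machine that halts on every input $x\in\{0,1\}^*$ and uses only the first $\mathrm{Tow}(|x|)$ tape cells. From $x$ of length $h\ge2$ one can compute, in polynomial time, an expression $e_x$ over $\Sigma$ with $h\le|e_x|=O_{\mathcal M}(F(h))$ that is nonempty if and only if $\mathcal M$ accepts $x$. Every string in $e_x$ is at least as long as the running time of $\mathcal M$ on $x$.*

*Proof.* Let $\Gamma$ consist of a separator $\#$, the tape symbols, and the pairs of a state and a tape symbol. Let $\tau:\Gamma^3\to\Gamma$ be the usual rule giving the next content of a cell from the cell and its two neighbors, with $\tau(\cdot,\#,\cdot)=\#$. Under this rule, a head that steps onto a separator disappears. Let $\tilde x_1\cdots\tilde x_h$ be $x$ with the initial state attached to its first symbol.

For $N>h$, define the *history of width $N$* to be the following sequence $\gamma_0,\gamma_1,\dots$. The symbols $\gamma_0,\dots,\gamma_N$ are $\#$, then $\tilde x$, then $N-1-h$ blanks, then $\#$. After that,
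$$\gamma_{p+N}=\tau(\gamma_{p-1},\gamma_p,\gamma_{p+1})\qquad(p\ge1).\tag{5}$$
The history lists the successive configurations of $\mathcal M$ for as long as they fit in $N-1$ cells. If any history contains an accepting state, then $\mathcal M$ accepts $x$. If $\mathcal M$ accepts $x$, then the history of width $\mathrm{Tow}(h+1)$ contains an accepting state.

Let $T=T_{h+1}$, and identify $\Gamma$ with the $|\Gamma|$ letters that follow those allotted to $T$ in Proposition 6. Let $Y=\neg(\mathbb A^*\Gamma\mathbb A^*)$. Define $Z$ similarly, as the set of strings whose only letters from $\Gamma$ are blanks. Put
$$\begin{aligned}
D&=T\cap\neg(T\,\Gamma\,\mathbb A^*),\\
\mathrm{Start}&=\#\,\big(D\cap Y\tilde x_1Y\tilde x_2\cdots Y\tilde x_hZ\big)\,\#\,\mathbb A^*,\\
\mathrm{Slip}&=\Gamma\,\big(D\,\Gamma\,Y\cap\neg(Y\,\Gamma\,D)\big)\,\Gamma,\\
\mathrm{Err}&=\bigcup_{\beta_4\ne\tau(\beta_1,\beta_2,\beta_3)}\beta_1\,Y\,\beta_2\,(D\cap Y\beta_3\mathbb A^*)\,\beta_4 .
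\end{aligned}$$
Let $e$ describe the strings in $\mathrm{Start}$ that contain an accepting state and have no factor in $\mathrm{Slip}\cup\mathrm{Err}$. It has $O_{\mathcal M}(1)$ copies of $T$ and $O_{\mathcal M}(h)$ other nodes, each of weight $O_{\mathcal M}(\nu(h+1))$. Its weight is therefore $O_{\mathcal M}(F(h+1))=O_{\mathcal M}(F(h))$. Obtain $e_x$ from $e$ by Lemma 7.

A string that begins with a letter of $\Gamma$ can be written uniquely as $\gamma_0y_0\gamma_1y_1\cdots\gamma_ry_r$, with $\gamma_p\in\Gamma$ and $y_p\in Y$. For $p<q$, write $p\sim q$ if the factor strictly between $\gamma_p$ and $\gamma_q$ is in $D$. Having no factor in $\mathrm{Slip}$ means that $p\sim q$ implies $p+1\sim q+1$ whenever $q<r$. Having no factor in $\mathrm{Err}$ means that $\gamma_q=\tau(\gamma_{p-1},\gamma_p,\gamma_{p+1})$ whenever $p\ge1$, $q\ge p+2$ and $p\sim q$.

Suppose the string is in $e$. By $\mathrm{Start}$, there is an $N>h$ such that $0\sim N$ and $\gamma_0,\dots,\gamma_N$ begin the history of width $N$. By induction, $p\sim p+N$ whenever $p+N\le r$, so (5) holds throughout. Thus $\gamma_0,\dots,\gamma_r$ is a prefix of that history, and it contains an accepting state. Hence $\mathcal M$ accepts $x$, in at most $r$ steps.

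Conversely, suppose $\mathcal M$ accepts $x$. Take a prefix of the history of width $N=\mathrm{Tow}(h+1)$ that contains $\gamma_N$ and an accepting state. Insert $y_p=\lambda_p\,\alpha_{\{p+1\}}$, with indices taken modulo $N$. The factor between $\gamma_p$ and $\gamma_q$ is then in $T$ exactly when $p\equiv q\pmod N$. So $p\sim q$ exactly when $q=p+N$, and the string belongs to $e$. ∎

**Theorem 9 (Lower Bounds).** *For all large $n$, there is an expression over $\Sigma$ of size at most $n$ whose minimal DFA has $\mathrm{Tow}(\Omega(n/\Lambda(n)))$ states and whose shortest string has length $\mathrm{Tow}(\Omega(n/\Lambda(n)))$. For some $c>0$, emptiness is not decidable in nondeterministic space $O(\mathrm{Tow}(cn/\Lambda(n)))$.*

*Proof.* Apply Proposition 8 to a machine that accepts each input of length $h$ after at least $\mathrm{Tow}(h-1)$ steps. Choose $C\ge1$ with $|e_x|\le Ch\Lambda(h)$, and take $h=\lfloor n/(C\Lambda(n))\rfloor$. Then $|e_x|\le n$, and the shortest string of $e_x$ has length at least $\mathrm{Tow}(h-1)$. Any automaton for $e_x$ has more states than that.

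For the last assertion, use the space hierarchy theorem and tape compression to choose a machine $\mathcal M$ as in Proposition 8 whose language is not in deterministic space $O(\mathrm{Tow}(h-1))$. For some constant $C'$, the size $n=|e_x|$ satisfies $h\le n\le C'h\Lambda(h)$. Hence $n/\Lambda(n)\le C'h$.

Suppose emptiness had an algorithm as in the statement, with $c=1/(2C')$. By Savitch's theorem, the language of $\mathcal M$ would be decidable in deterministic space polynomial in $h+\mathrm{Tow}(h/2)$. This is a contradiction. ∎

## 5 Upper Bounds

We first count only those quotients that arise from the suffixes of a single string. We then show that this smaller count controls the size of the automaton, up to a fixed number of exponentials.

### 5.1 Suffix Width

For a language $L$ and a string $v$, let
$$Q(L,v)=\{s^{-1}L: s\text{ is a suffix of }v\},\qquad \mathrm{wd}(L,v)=|Q(L,v)|.$$
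The empty suffix is included. The *suffix width* of $L$ is $\max_v\mathrm{wd}(L,v)$. Quotients commute with Boolean operations. Together with (2), this gives
$$\begin{aligned}\mathrm{wd}(\neg L,v)&=\mathrm{wd}(L,v),\\ \mathrm{wd}(K\cup L,v)&\le\mathrm{wd}(K,v)\,\mathrm{wd}(L,v),\\ \mathrm{wd}(KL,v)&\le\mathrm{wd}(K,v)\,2^{\mathrm{wd}(L,v)}.\end{aligned}\tag{6}$$

**Lemma 10 (From Width to States).** *If $|e|=n$ and every subexpression of $e$ has suffix width at most $W$, then $\mathrm{sc}(e)\le\exp_3(O(nW))$.*

*Proof.* Let $S=[W]\times\{0,1\}$. An *annotated letter* is a letter of $\Sigma$ together with a map $\delta_f:S\to S$ for each subexpression $f$ of $e$. Let $\pi$ erase the annotations.

For each $f$, consider the DFA on annotated strings that has state set $S$ and, on reading a letter, applies that letter's map $\delta_f$. It accepts in the states whose second coordinate is $1$. It starts in $(1,1)$ if $\varepsilon\in f$, and in $(1,0)$ otherwise. Let $K_f$ be its language. Call an annotated string *faithful* if, for each of its factors $y$ and each $f$,
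$$y\in K_f\iff\pi(y)\in f.$$

*Every $v\in\Sigma^*$ has a faithful annotation.* For each prefix $p$ of $v$, give the members of $Q(f,p)$ distinct numbers in $[W]$, with $f$ itself numbered $1$. Code each member by its number and by a bit saying whether it contains $\varepsilon$. If the next letter of $v$ is $a$, then $q\mapsto a^{-1}q$ maps $Q(f,p)$ into $Q(f,pa)$. Annotate that letter with the induced map on codes, extended arbitrarily to $S$. On any factor $y$, the DFA now goes from the code of $f$ to the code of $\pi(y)^{-1}f$, as required.

*Faithfulness has a small automaton.* If $f$ is an atom, let $K'_f=\pi^{-1}(f)$. If $f$ is $\neg f_1$, $f_1\cup f_2$ or $f_1f_2$, let $K'_f$ be $\neg K_{f_1}$, $K_{f_1}\cup K_{f_2}$ or $K_{f_1}K_{f_2}$ respectively. Let $\Delta$ be the union, over all $f$, of the symmetric differences of $K_f$ and $K'_f$.

By induction on subexpressions, a string is faithful exactly when none of its factors is in $\Delta$. Each $K'_f$ has a DFA with $2^{O(W)}$ states, so $\Delta$ has one with $2^{O(nW)}$ states. The faithful strings therefore have a DFA with $\exp_2(O(nW))$ states.

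The language of $e$ is the image under $\pi$ of the faithful strings in $K_e$. One more subset construction proves the lemma. ∎

### 5.2 Small and Large Subexpressions

Fix an integer $g\ge1$. Call an expression *small* if its size is less than $g$, and *large* otherwise. Fix a morphism $\varphi:\Sigma^*\to M$ that recognizes all small expressions, and put $m=|M|$. With $X_i$ as in Section 2, let
$$\mathrm{wd}_i(L)=\max_{v\in X_i}\mathrm{wd}(L,v).$$
When the left factor of a concatenation is small, the exponent in (6) can be taken from one level lower in the factorization forest.

**Lemma 11 (Small Left Factors).** *If $\varphi$ recognizes $K$, then for every regular $L$ and every $i\ge1$,*
$$\mathrm{wd}_i(KL)\le m^3\,\big(\mathrm{wd}_i(L)+1\big)^{2\,\mathrm{wd}_{i-1}(L)+1}.$$

*Proof.* Put $p=\mathrm{wd}_i(L)$ and $q=\mathrm{wd}_{i-1}(L)$. Let $v=v_1\cdots v_k$ be as in the definition of $X_i$, and put $v_{k+1}=\varepsilon$. Write a suffix $s$ of $v$ as $s'v_{j+1}\cdots v_k$, where $s'$ is a suffix of $v_j$. By (2), the quotient $s^{-1}(KL)$ is determined by $\varphi(s)$ and the set
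$$\{t^{-1}L: s=rt,\ r\in K\}\subseteq Q(L,v).$$
Call a split $s=rt$ *near* if $r$ is a prefix of $s'v_{j+1}$. Call it *far* if $r=s'v_{j+1}\cdots v_{l-1}r'$, where $j+2\le l\le k$ and $r'$ is a prefix of $v_l$. Every split is near or far.

In a near split, $t$ is either a suffix of $v_j$ followed by $v_{j+1}\cdots v_k$, or a suffix of $v_{j+1}$ followed by $v_{j+2}\cdots v_k$. The suffixes of each of these two blocks give at most $q$ quotients of $L$. Taking a further quotient by a fixed string cannot increase that number. So the near splits contribute a subset of $Q(L,v)$ with at most $2q$ members. There are at most $(p+1)^{2q}$ such subsets.

Far splits exist only if $k\ge3$. In that case all $\varphi(v_l)$ with $l\le k$ equal one idempotent $\eta$, and a far split has $\varphi(r)=\varphi(s')\,\eta\,\varphi(r')$. The contribution of the far splits is thus determined by $\varphi(s')$ and the set
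$$Z_j=\big\{\big(\varphi(r'),\,(t'v_{l+1}\cdots v_k)^{-1}L\big):\ j+2\le l\le k,\ v_l=r't'\big\}.$$
These sets form a chain $Z_1\supseteq Z_2\supseteq\cdots$ inside $M\times Q(L,v)$. They therefore take at most $mp+1\le m(p+1)$ values.

Multiplying the numbers of choices for $\varphi(s)$, $\varphi(s')$, $Z_j$ and the near contribution gives the bound. ∎

Call a concatenation node *heavy* if both of its operands are large. Let $d(e)$ be the maximum, over paths from the root of $e$ to a leaf, of the number of heavy nodes at which the path enters the right operand.

**Lemma 12.** *For every expression $f$ and every $i\ge0$, we have $\mathrm{wd}_i(f)\le\exp_{d(f)+2i+1}(m+|f|)$.*

*Proof.* We use induction on $f$, for all $i$ at once. We always have $\mathrm{wd}_0(f)\le2$, atoms have at most three quotients, and complement preserves width. So assume that $i\ge1$ and that $f$ has two operands, $f_1$ and $f_2$. Put
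$$k=d(f)+2i+1\ge3,\qquad x=m+|f|-1\ge3,\qquad B=\exp_k(x).$$
By induction, $\mathrm{wd}_i(f_1)$ and $\mathrm{wd}_i(f_2)$ are at most $B$. Also $m^3\le B$, $2^m\le B$ and $\log\log B\ge8$.

An induction on $k'\ge2$ shows that $\exp_{k'}(x+1)\ge\exp_{k'}(x)^2$. Taking $k'=k-1$ gives $\exp_k(x+1)\ge B^{\log B}$. It therefore suffices to prove $\mathrm{wd}_i(f)\le B^{\log B}$. There are four cases.

1. If $f=f_1\cup f_2$, then (6) gives the bound $B^2$.
2. If $f=f_1f_2$ with $f_2$ small, then (6) gives $B\cdot2^m\le B^2$.
3. If $f=f_1f_2$ is heavy, then $d(f_2)\le d(f)-1$. So $\mathrm{wd}_i(f_2)\le\exp_{k-1}(x)=\log B$, and (6) gives $B^2$.
4. If $f=f_1f_2$ with $f_1$ small, we use $\mathrm{wd}_{i-1}(f_2)\le\exp_{k-2}(x)=\log\log B$. Lemma 11 then gives
$$m^3(B+1)^{2\log\log B+1}\le B^{4\log\log B+3}\le B^{\log B}.\qquad∎$$

In Lemma 12 the quantities $d(f)$ and $i$ are added. Thus all concatenations with a small operand share one budget of $O(m)$ exponentials, however they are interleaved with the heavy ones.

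**Proposition 13.** *Every expression $e$ of size $n$ satisfies*
$$\log^*\mathrm{sc}(e)\le\frac n{2g}+O(m+\log^*n),$$
*where the implicit constant is absolute.*

*Proof.* By Theorem 1 and Lemma 12, every subexpression of $e$ has suffix width at most $\exp_{d(e)+18m+1}(m+n)$. Lemma 10 then gives
$$\log^*\mathrm{sc}(e)\le d(e)+O(m+\log^*n).$$
The same argument applies to $e^R$, and $\mathrm{sc}(e)\le2^{\mathrm{sc}(e^R)}$. We may therefore replace $d(e)$ by $\min(d(e),d(e^R))$. It remains to show that $d(e)+d(e^R)\le n/g$.

This is trivial if $e$ is small. Otherwise, the large subexpressions form a tree whose leaves are disjoint subexpressions of size at least $g$. That tree has at most $n/g$ leaves, so $e$ has at most $n/g-1$ heavy nodes.

Now $d(e)$ counts the heavy nodes at which one path turns right, and $d(e^R)$ counts those at which another path turns left. A node counted by both is a node at which the two paths part, and there is at most one of those. ∎

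### 5.3 Solving the Recurrence

Let $\mu(h)$ be the least size of an expression $e$ over $\Sigma$ with $\mathrm{sc}(e)>\mathrm{Tow}(h)$. Spelling out the string $0^{\mathrm{Tow}(h)}$ shows that $\mu(h)\le2\,\mathrm{Tow}(h)$.

**Proposition 14.** $\mu(h)=\Omega(F(h))$.

*Proof.* Let $h$ be sufficiently large, and put
$$\ell=\log^*h-5,\qquad s=\mathrm{Tow}(\ell),\qquad g=\mu(\ell).$$
Then $g\le2s\le h$, and every expression of size less than $g$ has a DFA with state set $[s]$.

There are $s^{s|\Sigma|}$ transition tables on $[s]$. Let $\varphi(w)$ record the map $[s]\to[s]$ that $w$ induces under each of them. This morphism recognizes every small expression, and the size of its monoid is
$$m\le(s^s)^{s^{s|\Sigma|}}\le\exp_3(s)=\mathrm{Tow}(\log^*h-2)<\log h.$$

Let $n=\mu(h)$. If $n<2hg$, then $n<2h^2$, and Proposition 13 gives $h\le n/(2g)+O(\log h)$. So, whether or not $n<2hg$,
$$\mu(h)\ge2\,\big(h-O(\log h)\big)\,\mu(\ell).\tag{7}$$
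On the other hand, $\log^*(h+6)\le\log^*h+1=\ell+6$, so
$$F(h+6)\le2(h+6)\,F(\ell+6).\tag{8}$$

Put $\beta(h)=\mu(h)/F(h+6)$. By (7) and (8), there is an $h_0\ge4$ such that every $h\ge h_0$ satisfies
$$1\le\ell\le h/2\qquad\text{and}\qquad\beta(h)\ge(1-h^{-1/2})\,\beta(\ell).$$
Apply this repeatedly, until the argument falls below $h_0$. The argument at least halves each time, so
$$\beta(h)\ \ge\ \prod_{j\ge2}(1-2^{-j/2})\cdot\min_{1\le h'<h_0}\beta(h').$$
The right side is a positive constant, and $F(h+6)\ge F(h)$. ∎

**Theorem 15 (Upper Bounds).** *Every expression over $\Sigma$ of size at most $n$ has a DFA with $\mathrm{Tow}(O(n/\Lambda(n)))$ states. If it is nonempty, it contains a string of at most that length. Emptiness and equivalence are decidable in time $\mathrm{Tow}(O(n/\Lambda(n)))$.*

*Proof.* Suppose $|e|\le n$ and $\mathrm{sc}(e)>\mathrm{Tow}(h)$. If $h\le\log n$, then certainly $h=O(n/\Lambda(n))$. Otherwise $\Lambda(n)=O(\Lambda(h))$, and Proposition 14 gives
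$$n\ge\mu(h)=\Omega(h\Lambda(h))=\Omega(h\Lambda(n)).$$
This proves the bound on states, and the bound on shortest strings follows from it.

To decide emptiness, build a DFA for each subexpression in turn, minimizing after every operation. Each of the at most $n$ steps takes time at most exponential in the bound just proved. This adds only a constant to the height of the tower. Equivalence reduces to emptiness of the symmetric difference, which has size $O(n)$. ∎

Emptiness is a special case of equivalence, so Theorems 9 and 15 together prove Theorems A and B.

## 6 Conclusions & Open Problems

We determined the height of the tower for star-free expressions up to a constant factor. The two bounds meet because they satisfy the same recurrence. Nearly every level of a tower of height $h$ requires two large subexpressions, one for each end of the string. Parallel play shows that two copies of a single selector are enough.

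Three questions remain.

1. Star-free expressions translate linearly into first-order logic with three variables. Does the tower for that logic have linear height? Grohe and Schweikardt [7] showed that three variables can be much less succinct than four, so the answer for full first-order logic need not carry over.
2. If repeated subexpressions may be shared, then $G$ and $G^R$ are each written once in Lemma 5, and the height becomes linear. How does the height depend on the amount of sharing allowed?
3. Which operations can be added while keeping the height sublinear? Our proof of Lemma 12 does not cover the Kleene star.

## References

[1] J. A. Brzozowski. Derivatives of regular expressions. *Journal of the ACM* 11(4), 1964.

[2] M. Carmosino, R. Fagin, N. Immerman, P. G. Kolaitis, J. Lenchner and R. Sengupta. On the number of quantifiers needed to define Boolean functions. *MFCS*, 2024. arXiv:2407.00688.

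[3] K. J. Compton and C. W. Henson. A uniform method for proving lower bounds on the computational complexity of logical theories. *Annals of Pure and Applied Logic* 48(1), 1990.

[4] D. Della Monica, A. Montanari, G. Puppis and P. Sala. The logic of prefixes and suffixes is elementary under homogeneity. *LICS*, 2023.

[5] M. Frick and M. Grohe. The complexity of first-order and monadic second-order logic revisited. *Annals of Pure and Applied Logic* 130, 2004.

[6] M. Fürer. *Nicht-elementare untere Schranken in der Automaten-Theorie*. Doctoral thesis, ETH Zürich, 1978.

[7] M. Grohe and N. Schweikardt. The succinctness of first-order logic on linear orders. *Logical Methods in Computer Science* 1(1), 2005.

[8] R. McNaughton and S. Papert. *Counter-Free Automata*. MIT Press, 1971.

[9] S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Transactions on Computation Theory* 8(1), 2016.

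[10] I. Simon. Factorization forests of finite height. *Theoretical Computer Science* 72(1), 1990.

[11] L. J. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic*. PhD thesis, MIT, 1974.

[12] L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. *STOC*, 1973.

## A Technical Content from Section 2

*Proof of Lemma 2.* For $h\ge2$ we have $1\le\log^*h<h$, so $F$ is well defined. It is nondecreasing by induction.

Let $r(h)=F(h+1)/F(h)$, so that $r(1)=4$. Since $\log^*(h+1)\le\log^*h+1$, we have
$$r(h)\le(1+1/h)\,r(\log^*h)\qquad(h\ge2).$$
Moreover, $\log^*h\le h/2$ for $h\ge6$. The reciprocals of $h,\log^*h,\log^*\log^*h,\dots,1$ therefore have a sum bounded by an absolute constant. Hence $r$ is bounded.

Finally, choose $h_1\ge2$ such that $2(\log^*h)^2\le h$ for all $h\ge h_1$, and choose $C$ such that $F(h)\le Ch^2$ for all $h<h_1$. For $h\ge h_1$, induction gives $F(h)\le2h\cdot C(\log^*h)^2\le Ch^2$. ∎

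## B Technical Content from Section 4

*Proof of Lemma 7.* Define $\hat e$ recursively. Replace each letter $a_i$ by the string $1\,0^i\,1$. Leave $\emptyset$, $\varepsilon$ and the Boolean operations unchanged. Replace a concatenation $e_1e_2$ by
$$\big(\hat e_1\cap(\varepsilon\cup\Sigma^*01)\big)\cdot\hat e_2.$$
Then $|e|\le|\hat e|=O(\mathrm{wt}(e))$.

The prefixes of $\kappa(w)$ that are empty or end in $01$ are exactly the images of the prefixes of $w$. By induction on $e$, it follows that $\kappa(w)\in\hat e$ if and only if $w\in e$.

It remains to intersect $\hat e$ with $\kappa(\mathbb A^*)$. That language consists of the empty string and the binary strings that begin with $10$, end with $01$, and contain neither $111$ nor $010$. It has a star-free expression of constant size. ∎
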